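\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Property (T) and the Number of Generators of Non-Uniform High Rank Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubotzky and Slutsky \cite{LS22} showed that a non-uniform lattice of co-volume $v$ in a high rank simple Lie group $H$ is generated by $O_H(\log v)$ elements, and by $O_H(\log v/\log\log v)$ elements when $H$ is $2$-generic. We give a simpler proof of both bounds. Prasad's volume formula, the description of maximal lattices by parahoric subgroups, and the counting estimates built on them are replaced by property (T) and a single determinant of traces.
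\end{abstract}

\section{Introduction}

Let $H$ be a connected simple real Lie group of high rank, that is, of real rank at least two, and let $\mu$ be a Haar measure on it. For a lattice $\Gamma\le H$ we write $v=\mu(H/\Gamma)$ for the co-volume and $d(\Gamma)$ for the least size of a generating set. Gelander \cite{Ge11} proved that $d(\Gamma)=O_H(v)$. Ab\'ert, Gelander and Nikolov \cite{AGN17} conjectured that $d(\Gamma)=o(v)$, which Fr\k{a}czyk, Mellick and Wilkens \cite{FMW23} confirmed for torsion-free lattices. When $\Gamma$ is non-uniform, meaning that $H/\Gamma$ is not compact, Lubotzky and Slutsky \cite{LS22} obtained a logarithmic bound. Our aim is to give a simpler proof of their theorem.

In the terminology of \cite{BL19}, $H$ is \emph{$2$-generic} when the simply connected split group of the same type has a $2$-group as its centre and has no outer automorphism of order three. This excludes exactly the types $D_4$, $E_6$, and $A_n$ with $n+1$ not a power of $2$.

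Logarithms are to base $2$. By the Kazhdan--Margulis theorem \cite{KM68} we can scale $\mu$ so that all co-volumes are at least $16$, which keeps $\log\log v$ positive. The choice of such a scaling affects only the constants $C_i$, all of which depend on $H$ alone.

\begin{thm}[\cite{LS22}]\label{main}
There is a constant $C_1$ such that the following hold for every non-uniform lattice $\Gamma\le H$ of co-volume $v$.
\begin{itemize}
\item[(a)] $d(\Gamma)\le C_1\log v$.
\item[(b)] If $H$ is $2$-generic, then $d(\Gamma)\le C_1\dfrac{\log v}{\log\log v}$.
\end{itemize}
\end{thm}

The proof in \cite{LS22} has two parts. The first passes from an arithmetic group to its congruence completion, at the cost of boundedly many generators. The second is where the co-volume enters. It places $\Gamma$ in a maximal lattice, describes that lattice by parahoric subgroups \cite{BP89}, and quotes three estimates from \cite{Be07,BL12,BL19}. These concern the index of a principal arithmetic group in its normalizer, the number of non-hyperspecial places, and the level of a congruence subgroup of given index. All three depend on Prasad's volume formula \cite{Pr89}.

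We keep the first part and replace the second. For the first part we quote two classical theorems, neither of which involves the co-volume. In both, $\tilde G$ is a simply connected, $\Q$-almost simple, $\Q$-isotropic group of real rank at least two.

\begin{thm}[Raghunathan \cite{Ra92}, Venkataramana \cite{Ve94}]\label{RV}
Let $U^+$ and $U^-$ be the unipotent radicals of opposite minimal parabolic $\Q$-subgroups of $\tilde G$, and let $\Lambda\le\tilde G(\Q)$ be arithmetic. Then $\Lambda\cap U^+$ and $\Lambda\cap U^-$ generate a subgroup of finite index in $\Lambda$.
\end{thm}

\begin{thm}[The congruence subgroup property]\label{CSP}
Let $P$ be a compact open subgroup of the finite adelic group $\tilde G(\mathbb A_f)$, and let $\Lambda=\tilde G(\Q)\cap P$. Then the natural map from the pro-finite completion $\widehat\Lambda$ to $P$ is onto, and its kernel is finite and cyclic.
\end{thm}

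Surjectivity is strong approximation \cite[Thm.~7.12]{PlR94}. The kernel is central by \cite{Ra76,Ra86} and cyclic by \cite{PR96}; see \cite[\S3.5 and Thms.~2, 3]{PR10}. In place of Theorem \ref{RV}, \cite{LS22} uses the three-generator theorem of \cite{SV05}, which is deduced from it and which we do not need.

Here is an outline of the new part. Property (T) shows that $\Gamma$ has elements $\gamma_i$ of norm $v^{O(1)}$ which form a basis of the matrix algebra spanned by $H$. Thus $\det(\tr\gamma_i\gamma_j)$ is a non-zero integer of size $v^{O(1)}$. A short trace computation shows that $\Gamma$ has good reduction at every large prime not dividing this integer, so there are $O(\log v/\log\log v)$ bad primes. A count of Galois representations then moves the problem to the simply connected group. There each bad prime costs boundedly many generators, and a Sylow argument handles all the other primes at once.

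Several of these ideas have appeared before. Bounding a discriminant by a volume through short lattice elements is a device from homogeneous dynamics: see \cite[\S17]{EMV09}, and \cite[\S6]{ERW19}, where it also replaces Prasad's formula. A spectral gap is used to find short generators in \cite{LM16}. Traces control the reductions of Zariski dense groups in \cite{MVW84}. The passage from a unimodular Killing form to a semisimple group scheme is a special case of a theorem of Vasiu \cite{Va16}. Galois cocycles with values in the centre are used for index bounds in \cite{BP89,BL19}, and our count in the $2$-generic case is a standard form of genus theory. The overall plan, including the use of subgroup rank at the bad primes, is that of \cite{LS22}.

\section{Arithmetic Lattices and Primes of Good Reduction}

The centre $Z(H)$ is a finitely generated abelian group, and $\Gamma Z(H)$ is discrete \cite[Ch.~V]{Ra72}. Hence the image $\Gamma'$ of $\Gamma$ in $H/Z(H)$ is a non-uniform lattice of co-volume at most $v$, and $d(\Gamma)\le d(\Gamma')+d(Z(H))$. We may therefore assume that $H=\Aut(\fh)^\circ$, where $\fh$ is a simple real Lie algebra. Put $N=\dim\fh$, and fix an operator norm on $\End(\fh)$.

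We use Margulis' arithmeticity theorem in its form for non-uniform lattices in adjoint groups (\cite[Ch.~IX]{Ma91}, \cite[\S\S5.2--5.3]{Mo15}). There is a $\Q$-form $\fg$ of $\fh$ such that the algebraic group $G=\Aut(\fg)^\circ$ is $\Q$-isotropic and $\Gamma$ is an arithmetic subgroup of $G(\Q)$. In particular, $\Gamma$ preserves a $\Z$-lattice in $\fg$. Let $\pi:\tilde G\to G$ be the simply connected cover, and let $Z\le \tilde G(\overline\Q)$ be its kernel. The order $z$ of $Z$ depends only on $H$.

The following proposition is our substitute for the volume formula.

\begin{prop}\label{good}
There are a $\Gamma$-invariant $\Z$-lattice $L\subset\fg$ and a positive integer $m\le v^{C_2}$, divisible by $z$, such that the schematic closure $\cG$ of $G$ in $GL(L\otimes\Z[1/m])$ is a semisimple group scheme over $\Z[1/m]$.
\end{prop}

\subsection{Short Elements}

\begin{lem}\label{short}
After replacing $\Gamma$ by a conjugate, there is a symmetric set $\Sigma\subset\Gamma$, containing $1$, which generates a lattice of $H$ and whose elements have norm at most $v^{C_3}$.
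\end{lem}

\begin{proof}
By \cite{KM68} there is a compact identity neighbourhood $U$, depending only on $H$, such that $\Gamma\cap U^{-1}U=\{1\}$ after a conjugation. By property (T) \cite[Ch.~1]{BHV08} there are a compact symmetric set $Q\supset U$ and an $\varepsilon>0$, also depending only on $H$, such that
\[
\max_{q\in Q}\|q\xi-\xi\|^2\ge2\varepsilon\|\xi\|^2
\]
for every vector $\xi$ in a unitary representation of $H$ without non-zero invariant vectors. Let $n=O_H(\log v)$ be the least positive integer with $(1+\varepsilon)^{n-1}\mu(U)>v$. Put $\Sigma=\Gamma\cap Q^{2n}$ and $\Delta=\langle\Sigma\rangle$. The norm bound is clear.

Suppose that $\Delta$ is not a lattice, so that $L^2(H/\Delta)$ has no non-zero invariant vector. Let $E_j$ be the image of $Q^j$ in $H/\Delta$. Taking for $\xi$ the indicator function of $E_j$, we find $q\in Q$ with $\mu(qE_j\setminus E_j)\ge\varepsilon\mu(E_j)$. Hence $\mu(E_{j+1})\ge(1+\varepsilon)\mu(E_j)$. Since $\mu(E_1)\ge\mu(U)$, this gives $\mu(E_n)>v$.

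On the other hand, if $x,y\in Q^n$ and $x\Gamma=y\Gamma$, then $x^{-1}y\in\Sigma$, and so $x\Delta=y\Delta$. Thus $E_n$ injects into $H/\Gamma$ and $\mu(E_n)\le v$, a contradiction.
\end{proof}

\subsection{An Invariant Lie Ring}

\begin{proof}[Proof of Proposition \ref{good}]
The statement is invariant under conjugation, so we may take $\Sigma$ as in Lemma \ref{short}.

\medskip\noindent\emph{Step 1: the determinant.}
Let $\cE\subset\End(\fh)$ be the real span of $H$. This algebra contains $\ad\fh$, and it is simple because it acts faithfully and irreducibly on $\fh$. The radical of the form $\tr(ab)$ is an ideal of $\cE$ not containing $1$, so the form is non-degenerate.

By Borel's density theorem the lattice $\langle\Sigma\rangle$ spans $\cE$. The spans of $\Sigma,\Sigma^2,\dots$ therefore increase strictly until they reach $\cE$, and $\Sigma^{N^2}$ contains a basis $\gamma_1,\dots,\gamma_s$ of $\cE$. Put
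\[
D=\bigl|\det(\tr\gamma_i\gamma_j)\bigr|,\qquad\text{so that}\qquad 0<D\le v^{O_H(1)}.
\]
Let $A$ be the $\Z$-span of $\Gamma$. Since $\Gamma$ preserves a lattice in $\fg$, the ring $A$ is a lattice in $\cE$ on which the trace is integral. So $D$ is an integer, and it is a multiple of the discriminant of $A$. For a prime $p\nmid D$ and $a\in A$ it follows that
\begin{equation}\label{trace}
\tr(a\gamma)\equiv0 \pmod p\ \text{ for all }\gamma\in\Gamma\quad\Longrightarrow\quad a\in pA.
\end{equation}

\medskip\noindent\emph{Step 2: the Killing form modulo $p$.}
Define
\[
L=\{X\in\fg:\ \ad X\in A\}.
\]
This is a lattice in $\fg$, because $\Q A=\cE\cap\End_\Q(\fg)$ contains $\ad\fg$. It is $\Gamma$-invariant, because $\ad(\gamma X)=\gamma(\ad X)\gamma^{-1}$. It is a Lie ring, because $[L,L]\subset AL\subset L$.

By Cartan's criterion, the radical of the Killing form of an $N$-dimensional Lie algebra in characteristic zero is a solvable ideal. Solvability means that the $N$-th derived algebra vanishes, so this is a first-order statement about the field. By compactness it also holds in every characteristic $p>p_0$, for some $p_0$ depending only on $N$. Enlarge $p_0$ so that $p_0\ge\max(2,z)$, and put $m=p_0!\,D\le v^{C_2}$.

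We claim that the Killing form of $L/pL$ is non-degenerate for $p\nmid m$. If not, the last non-zero term in the derived series of its radical is a $\Gamma$-invariant abelian ideal $I$. Let $X\in L$ represent a non-zero element of $I$. For every $\gamma\in\Gamma$, the operator $(\ad X)\gamma$ maps $L/pL$ into $I$ and maps $I$ to zero, so its trace vanishes modulo $p$. By \eqref{trace} we get $\ad X\in pA$, that is, $X\in pL$. This contradiction proves the claim.

\medskip\noindent\emph{Step 3: the group scheme.}
The closure $\cG$ is a flat closed subgroup scheme of $\Aut(L\otimes\Z[1/m])$, with fibres of dimension $N$. Let $p\nmid m$. Over any field, a Lie algebra with non-degenerate Killing form has only inner derivations and has no non-zero abelian ideal \cite[Ch.~III, \S4]{Ja62}. So the Lie algebra of $\cG_{\F_p}$ lies in $\ad(L/pL)\cong L/pL$, which has dimension $N$. Hence $\cG_{\F_p}$ is smooth, with Lie algebra $L/pL$. Its identity component is semisimple, since the last non-trivial derived subgroup of the radical would give a non-zero abelian ideal over $\overline\F_p$.

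If the fibres of a smooth affine group scheme have reductive identity components, then its relative identity component is open and closed \cite[Prop.~3.1.3]{Co14}. The generic fibre of $\cG$ is connected and dense, so $\cG=\cG^\circ$. Thus $\cG$ is semisimple.
\end{proof}

We fix $L$, $m$ and $\cG$ from now on, and note that $\Gamma\subset\cG(\Z[1/m])$. Like any semisimple group scheme, $\cG$ has a simply connected central cover $\pi:\tilde\cG\to\cG$ \cite[6.5.2]{Co14}. Its generic fibre is $\tilde G\to G$, and it is finite \'etale because its degree $z$ divides $m$.

Let $\omega(M)$ be the number of primes dividing a positive integer $M$. From $\omega(M)!\le M$ we obtain
\begin{equation}\label{omega}
M\le v^{O_H(1)}\quad\Longrightarrow\quad\omega(M)=O_H\Bigl(\frac{\log v}{\log\log v}\Bigr).
\end{equation}

\subsection{Reduction to the Simply Connected Group}

Put
\[
\tilde\Gamma=\{g\in\tilde G(\Q):\ \pi(g)\in\Gamma\},\qquad\Gamma^+=\pi(\tilde\Gamma).
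\]

\begin{prop}\label{index}
There is a constant $C_4$ such that:
\begin{itemize}
\item[(i)] $\log[\Gamma:\Gamma^+]\le C_4\log v$;
\item[(ii)] if $H$ is $2$-generic, then $\log[\Gamma:\Gamma^+]\le C_4\log v/\log\log v$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Q_{(m)}$ be the largest algebraic extension of $\Q$ unramified at all primes $p\nmid m$, and let $\Omega$ be its Galois group. For $\gamma\in\Gamma$ the scheme $\pi^{-1}(\gamma)$ is finite \'etale over $\Z[1/m]$, so all lifts of $\gamma$ lie in $\tilde G(\Q_{(m)})$. In particular $\Omega$ acts on $Z$. Let $\Theta\le\Aut(Z)$ be its image and put $F=Z\rtimes\Theta$. The order $f$ of $F$ is at most $z\cdot z!$.

Choose a lift $\tilde\gamma$ of each $\gamma\in\Gamma$. Then
\[
\sigma\longmapsto\bigl(\tilde\gamma^{-1}\sigma(\tilde\gamma),\ \sigma|_Z\bigr)
\]
is a continuous homomorphism $\Omega\to F$. If $\gamma$ and $\delta$ give the same homomorphism, then $\tilde\delta\tilde\gamma^{-1}$ is fixed by $\Omega$, and so $\delta\gamma^{-1}\in\Gamma^+$. Therefore
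\[
[\Gamma:\Gamma^+]\le|\Hom(\Omega,F)|.
\]

(i) The kernel of a homomorphism $\Omega\to F$ cuts out a field of degree at most $f$, and each field arises from at most $f^f$ homomorphisms. Only primes dividing $m$ occur in the discriminant of such a field, each with exponent at most $f+f\log f$ \cite[\S1]{Se81}. The number of fields of degree at most $f$ and absolute discriminant at most $x$ is $O_f(x^{(f+2)/4})$ \cite{Sc95}. Hence $|\Hom(\Omega,F)|\le m^{O_H(1)}$.

(ii) We first check that $F$ is a $2$-group. We have $Z=\Hom(Y,\mu_z)$, where $Y$ is the weight lattice modulo the root lattice, and $z$ is a power of $2$. The Galois group acts on $\mu_z$ through the $2$-group $(\Z/z)^\times$, and on $Y$ through symmetries of the Dynkin diagram of $G$. This diagram has one or two components, each with at most two symmetries, so its symmetry group is a $2$-group too. Hence so are $\Theta$ and $F$.

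Every quadratic subfield of $\Q_{(m)}$ is $\Q(\sqrt a)$ for a square-free divisor $a$ of $m$, of either sign. Thus $|\Hom(\Omega,\Z/2)|\le2^{\omega(m)+1}$. By Burnside's basis theorem, the maximal pro-$2$ quotient of $\Omega$ is generated by $\omega(m)+1$ elements. So $|\Hom(\Omega,F)|\le f^{\omega(m)+1}$, and \eqref{omega} applies.
\end{proof}

It remains to prove the following bound, which does not require $2$-genericity.

\begin{thm}\label{reduced}
There is a constant $C_5$ such that $d(\tilde\Gamma)\le C_5\log v/\log\log v$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{reduced}]
Adjoining an element outside a subgroup of finite index at least halves the index. Hence $d(\Gamma)\le d(\tilde\Gamma)+\log[\Gamma:\Gamma^+]$, and both (a) and (b) follow from Proposition \ref{index}.
\end{proof}

\section{Proof of the Upper Bound}

For pro-finite groups, $d(\cdot)$ counts topological generators.

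\subsection{Reduction to the Congruence Completion}

For each prime $p$ let $P_p$ be the stabilizer of $L\otimes\Z_p$ in $\tilde G(\Q_p)$. It is compact and open. For $p\nmid m$ it equals $\tilde\cG(\Z_p)$, because $\tilde\cG\to GL(L\otimes\Z[1/m])$ is a finite morphism. Thus $P=\prod_pP_p$ is a compact open subgroup of $\tilde G(\mathbb A_f)$. The group $\Lambda=\tilde G(\Q)\cap P$ contains $\tilde\Gamma$. Let $K$ be the closure of $\tilde\Gamma$ in $P$.

\begin{lem}\label{completion}
We have $[P:K]\le v$ and $d(\tilde\Gamma)\le d(K)+N+1$.
\end{lem}

\begin{proof}
The stabilizer $\Gamma_L$ of $L$ in $H$ is discrete and contains $\Gamma$. It is therefore a lattice, and $[\Gamma_L:\Gamma]\le v$ by our scaling of $\mu$. Since $\tilde G(\R)$ is connected \cite[\S7.2]{PlR94}, we have $\pi(\Lambda)\le\Gamma_L$, and hence $[\Lambda:\tilde\Gamma]\le v$. As $\Lambda$ is dense in $P$, also $[P:K]\le v$.

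The group $\tilde\Gamma\cap U^\pm$ is a lattice in the simply connected nilpotent group $U^\pm(\R)$, so it is generated by $\dim U^\pm$ elements. By Theorem \ref{RV}, some $N$ elements generate a subgroup of finite index in $\tilde\Gamma$. Let $\Gamma_0$ be its normal core. Then $d(\tilde\Gamma)\le N+d(\tilde\Gamma/\Gamma_0)$. The finite group $\tilde\Gamma/\Gamma_0$ is a quotient of the pro-finite completion of $\tilde\Gamma$, which is the closure of $\tilde\Gamma$ in $\widehat\Lambda$. By Theorem \ref{CSP}, this closure maps onto $K$ with cyclic kernel. So $d(\tilde\Gamma/\Gamma_0)\le d(K)+1$.
\end{proof}

\subsection{Rank of the Local Factors and Generators of Open Subgroups}

The \emph{rank} of a pro-finite group is the supremum of $d(\cdot)$ over its closed subgroups. It is subadditive in extensions. The next lemma is well known, and we include a proof for completeness.

\begin{lem}\label{rank}
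There is an $r=r(H)$ such that every $P_p$ has rank at most $r$.
\end{lem}

\begin{proof}
The map $P_p\to GL_N(\Z_p)$ has kernel of order at most $z$. The congruence subgroup of $GL_N(\Z_p)$ of level $p$, or of level $4$ if $p=2$, has rank $N^2$ \cite[Thm.~5.2]{DDMS}. So it suffices to bound $d(B)$ for $B\le GL_N(\F_p)$.

Let $B^+$ be the subgroup generated by the $p$-elements of $B$. Adjoining a new $p$-element to a subgroup multiplies its order by at least $p$, so $d(B^+)\le N^2$. Let $S$ be a Sylow $p$-subgroup of $B$, and let $T$ be a complement to $S$ in $N_B(S)$, given by Schur--Zassenhaus. Then $B=B^+T$ by the Frattini argument. As $|T|$ is prime to $p$, the group $T$ lifts to $GL_N(\Z_p)$ and so embeds in $GL_N(\mathbb C)$. By Jordan's theorem it has an abelian subgroup of index $O_N(1)$. That subgroup is diagonalizable, hence generated by $N$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
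Let $p\nmid m$. The group $\tilde\cG_{\F_p}$ is semisimple and simply connected, and it is quasi-split by Lang's theorem. By Steinberg's theorem, $\tilde\cG(\F_p)$ is generated by two $p$-subgroups, namely the $\F_p$-points of the unipotent radicals of two opposite Borel subgroups (\cite[Thm.~12.4]{St68}, \cite[6.2]{BT73}). The reduction map $P_p\to\tilde\cG(\F_p)$ is onto by smoothness, and its kernel is pro-$p$. Taking pre-images, we find pro-$p$ subgroups $S_p^+$ and $S_p^-$ which generate $P_p$.

Put
\[
S^\pm=\prod_{p\nmid m}S_p^\pm,\qquad n_\pm=[S^\pm:K\cap S^\pm],\qquad M=m\,n_+n_-.
\]
By Lemma \ref{completion} we have $n_\pm\le v$, so $M\le v^{C_2+2}$. Since $S_p^\pm$ is a normal pro-$p$ subgroup of $S^\pm$, the index $[S_p^\pm:K\cap S_p^\pm]$ is a power of $p$ dividing $n_\pm$. For $p\nmid M$ this index is $1$, so $K$ contains $S_p^+$ and $S_p^-$. As $K$ is closed, it contains
\[
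P'=\prod_{p\nmid M}P_p.
\]

The group $P'$ is topologically generated by the two groups $\prod_{p\nmid M}S_p^\pm$. Each of them is a product of $r$-generated pro-$p$ groups for distinct primes $p$, and so is $r$-generated by the Chinese remainder theorem. Hence $d(P')\le2r$. The quotient $K/P'$ embeds in $\prod_{p\mid M}P_p$, which has rank at most $r\,\omega(M)$. With Lemma \ref{completion} we conclude that
\[
d(\tilde\Gamma)\le N+1+2r+r\,\omega(M),
\]
and \eqref{omega} gives the required bound. This proves Theorem \ref{reduced}, and with it Theorem \ref{main}.
\end{proof}

\section{Between the Two Bounds}

For every $H$, the argument gives
\[
d(\Gamma)\le C_5\frac{\log v}{\log\log v}+\log[\Gamma:\Gamma^+].
\]
So the only gap between (a) and (b) is the size of $\Hom(\Omega,F)$ when $F$ is not a $2$-group. This is where the questions on odd torsion in class groups, discussed in \cite{LS22} and \cite[\S7]{BL19}, appear in our approach. We make no progress on them.

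Lubotzky and Slutsky also show that the bound in (b) is optimal, and that it fails for the family of uniform lattices \cite[\S4]{LS22}. We have not reproved these lower bounds. Their closing remark extends (a) to semisimple groups. Since Lemma \ref{short} uses property (T), our proof as it stands does not apply to products with a factor lacking that property.

\end{document}
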